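# The exact rate of convergence to equilibrium of reflected Brownian motion in a wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact exponential rate of convergence to equilibrium of every positive recurrent, nondegenerate, two-dimensional semimartingale reflected Brownian motion, both on bounded sets and in total variation. We also find all discrete decay modes. Dieker and Moriarty built stationary densities from chains of exponentials paired by reflection in the two faces; their chains close up only for special angles. When a spectral parameter is added, the closing condition selects the eigenvalues instead, for arbitrary angles.

## 1. The problem and the result

Write $w_\varphi=(\cos\varphi,\sin\varphi)$ and fix $\xi,\delta,\epsilon\in(0,\pi)$. Let $\Omega=\{rw_\varphi:r\ge0,\ 0\le\varphi\le\xi\}$, with faces $F_1=\mathbb R_+w_0$ and $F_2=\mathbb R_+w_\xi$. Semimartingale reflected Brownian motion (SRBM) in $\Omega$ is
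$$Z_t=x+B_t-\mu t+v_1L_1(t)+v_2L_2(t),\qquad v_1=w_\delta,\quad v_2=w_{\xi-\epsilon},$$
where $B$ is standard Brownian motion and $L_i$ increases only when $Z\in F_i$. Put
$$\beta_1=\delta-\arg\mu,\qquad \beta_2=\arg\mu-\xi+\epsilon,\qquad \beta=\beta_1+\beta_2=\delta+\epsilon-\xi .$$
We assume $\mu\ne0$, $\beta_1,\beta_2>0$ and $\beta<\pi$. These are the conditions for existence and positive recurrence [2,3]. Every nondegenerate positive recurrent SRBM in a quadrant is a linear image of such a process. Let $P_t$ be the transition kernel and $\Pi$ the unique stationary law.

**Problem.** At what exponential rate does $P_t(x,\cdot)$ converge to $\Pi$?

### Previous results

- In one dimension the rate is $\mu^2/2$; see Glynn and Wang [5].
- In higher dimensions, Budhiraja and Lee [6] and Sarantsev [7] proved exponential ergodicity. Blanchet and Chen [8] and Banerjee and Budhiraja [9] gave quantitative bounds for the Harrison–Reiman class. These results do not identify the rate.
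- For normal reflection the generator is conjugate to a self-adjoint Robin Laplacian. When the drift lies along the bisector, its eigenfunctions are Ursell's edge waves [10], proved complete by Komech, Merzon and Zhevandrov [11]. See also [12,13].
- Franceschi gave contour integrals for Green's functions in the transient case [14]. His 2026 survey [15] derives the time-dependent kernel equation, (11) below, and notes that the same methods apply to it.
- For exponential queues in series, the rate is that of the bottleneck queue alone (Blanc [16], Dieker and Warren [17]).

To my knowledge, the exact rate for general oblique reflection has not been determined before.

### The new result

Put
$$b_i=|\mu|\cos\beta_i,\qquad b=\max(b_1,b_2),\qquad \gamma_0=\tfrac12(|\mu|^2-b^2).$$
Since $b_1+b_2>0$, we have $|b_i|\le b<|\mu|$. For $\operatorname{Re}s>-\gamma_0$ define, with principal branches,
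$$k=\sqrt{|\mu|^2+2s},\qquad A_i=\arccos(b_i/k). \tag{1}$$
Call an integer $n\ge0$ *admissible* if $\beta-2n\xi>\arccos\big(\min(b_1,b_2)/b\big)$. For such $n$ put
$$\lambda_n=\frac{|\mu|^2}{2}\sin(n\xi)\sin(\beta-n\xi)\left[\frac{\cos^2\frac{\beta_1-\beta_2}2}{\cos^2(\frac\beta2-n\xi)}-\frac{\sin^2\frac{\beta_1-\beta_2}2}{\sin^2(\frac\beta2-n\xi)}\right].$$
Lemma 1 shows that $0=\lambda_0<\lambda_1<\dots<\gamma_0$. Define
$$\gamma_*=\begin{cases}\lambda_1&\text{if }1\text{ is admissible},\\ \gamma_0&\text{otherwise.}\end{cases}$$

Total variation involves two more numbers. Set $\sigma_2=\gamma_0$ if $\epsilon\ge\xi$, and otherwise
$$\sigma_2=\sup\{\lambda\in(0,\gamma_0):\ \arccos(\mu\cdot w_0/k)-A_2<\xi+\epsilon\ \text{ at }s=-\lambda\}.$$
Define $\sigma_1$ in the same way, with $(\delta,A_1,w_\xi)$ in place of $(\epsilon,A_2,w_0)$.

For a vector $u$ with $u\cdot y\le0$ on $\Omega$, let $\mathcal M_u$ be the Banach space of complex Radon measures on $\Omega$ with norm $\|m\|_u=\int e^{u\cdot y}|m|(dy)$. Define $u_0$ by $u_0\cdot w_0=u_0\cdot w_\xi=-2|\mu|$.

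**Theorem.**

**(a)** For each admissible $n\ge1$ there are a nonzero $\Pi_n\in\mathcal M_{u_0}$ and a function $f_n$ with $f_n(0)=1$ such that, for all $x\in\Omega$ and $\gamma<\gamma_0$,
$$\Big\|P_t(x,\cdot)-\Pi-\sum_{n\ge1\ \mathrm{admissible}}e^{-\lambda_nt}f_n(x)\Pi_n\Big\|_{u_0}=O(e^{-\gamma t}).$$
The function $f_n$ is a combination of at most $2n+1$ exponentials. Its coefficients are constant, or affine in $x$ for exceptional parameters. It satisfies $(\frac12\Delta-\mu\cdot\nabla)f_n=-\lambda_nf_n$, and $v_i\cdot\nabla f_n=0$ on $F_i$.

**(b)** For every nonempty bounded open $O\subset\Omega^\circ$ and every $x\in\Omega$,
$$\limsup_{t\to\infty}t^{-1}\log|P_t(x,\cdot)-\Pi|(O)\le-\gamma_*.$$

**(c)** For every $x\in\Omega$,
$$\limsup_{t\to\infty}t^{-1}\log\|P_t(x,\cdot)-\Pi\|_{TV}\le-\min(\gamma_*,\sigma_1,\sigma_2).$$

**Equality holds in (b) and (c) for $x=0$ and for Lebesgue-almost every $x$.**

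Brownian models of open two-station networks (the Harrison–Reiman class) have $\delta,\epsilon\ge\xi$, so both rates equal $\gamma_*$. In general the rates can differ, for example when $\xi=\pi/2$, $\beta_1=\beta_2=\pi/8$ and $\epsilon$ is small.

For $\delta=\epsilon=\pi/2$ and $\beta_1=\beta_2$, the value of $k$ at $s=-\lambda_n$ is $b/\sin((2n+1)\xi/2)$. This recovers Ursell's formula.

**Example: the bottleneck rule fails for Brownian queues.** Take two stations in series with deterministic arrivals, service variances $3$ and $1$, and excess capacities $\sqrt3$ and $1$. Either station alone has rate $1/2$. If $q_1,q_2$ are the queue lengths, then $(q_1/\sqrt3,\,q_1+q_2)$ is an SRBM with $\xi=\pi/6$, $\beta_1=\beta_2=\pi/4$ and $|\mu|^2=2$. Its rate is $\lambda_1=2\sqrt3-3<1/2$.

### The idea

Let $E(\varphi)=e^{(\mu-kw_\varphi)\cdot x}$. Then $(\frac12\Delta-\mu\cdot\nabla)E=sE$ and $v_i\cdot\nabla E=-p_i(\varphi)E$, where
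$$p_1=k\big(\cos(\varphi-\delta)-\cos A_1\big),\qquad p_2=k\big(\cos(\varphi-\xi+\epsilon)-\cos A_2\big).$$
Modulo $2\pi$, the zeros of $p_1$ and of $p_2$ are respectively
$$a=\delta-A_1,\quad a'=\delta+A_1\qquad\text{and}\qquad c=\xi-\epsilon+A_2,\quad c'=\xi-\epsilon-A_2.$$

On $F_1$ we have $E(\varphi)=E(-\varphi)$, and on $F_2$ we have $E(\varphi)=E(2\xi-\varphi)$. The boundary error of an exponential can therefore be cancelled by its mirror image. This is the mating procedure of Dieker and Moriarty [1], who build on work of Foschini. The chain
$$c\to-c\to c+2\xi\to-c-2\xi\to\cdots$$
ends after $2n+1$ terms if $a=c+2n\xi$. We read this as an equation for $s$.

To prove that nothing else contributes, we construct the whole resolvent from the same mating rule. The difference-equation technique used for this goes back to Malyuzhinets [18].

## 2. Preliminaries

We use three published facts.

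**The process.** $Z$ is strong Markov, and $(Z,L_1,L_2)$ is unique in law [2]. It satisfies the oscillation inequality [4]
$$|Z_t-x|+L_1(t)+L_2(t)\le C\sup_{r\le t}|B_r-\mu r|, \tag{2}$$
where $C$ depends only on $\xi,\delta,\epsilon$.

**The double sine function** [19]. The double sine function $S$ with periods $2\pi,2\xi$ is meromorphic and satisfies
$$S(z+2\xi)=\frac{S(z)}{2\sin(z/2)},\qquad S(z+2\pi)=\frac{S(z)}{2\sin(\pi z/2\xi)},\qquad S(z)S(2\pi+2\xi-z)=1. \tag{3}$$
Counted with multiplicity, its zeros are $-2\pi m-2\xi j$ for $m,j\ge0$, and its poles are $2\pi m+2\xi j$ for $m,j\ge1$. Put $D(t,\varphi)=S(t+\varphi)S(t-\varphi)$. In vertical strips, locally uniformly in $t$,
$$|D(t,\varphi)|\asymp e^{(\pi+\xi-\operatorname{Re}t)|\operatorname{Im}\varphi|/2\xi}\qquad(|\operatorname{Im}\varphi|\to\infty). \tag{4}$$

**The hyperbolic Askey–Wilson integral** [20,21]. If $\operatorname{Re}\alpha_j>0$ and $\operatorname{Re}\sum_j\alpha_j<2\pi+2\xi$, then
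$$\int_{i\mathbb R}\frac{\sin\varphi\,\sin(\pi\varphi/\xi)}{\prod_{j=1}^4D(\alpha_j,\varphi)}\,d\varphi=c_\xi\,\frac{S(\alpha_1+\dots+\alpha_4)}{\prod_{i<j}S(\alpha_i+\alpha_j)}, \tag{5}$$
where $c_\xi\neq0$ depends only on $\xi$.

**Lemma 1.**

1. $\mu\cdot w_t>-b$ for $0\le t\le\xi$.
2. For $\operatorname{Re}s>-\gamma_0$ we have $\operatorname{Re}k>b$, $\operatorname{Re}A_i>0$ and $\operatorname{Re}(A_1+A_2)<\pi$. Moreover $\kappa_i:=k\sin A_i=\sqrt{k^2-b_i^2}$ has positive real part.
3. For $n\ge0$, the equation $A_1+A_2=\beta-2n\xi$ has a root in this half-plane if and only if $n$ is admissible. The root is unique and simple, and equals $-\lambda_n$.

*Proof.* For part 1, note that $\arg\mu-t\in[\beta_2-\epsilon,\delta-\beta_1]\subset(\beta_2-\pi,\pi-\beta_1)$.

For part 2, $\operatorname{Re}k^2>b^2$ gives everything except the bound on the sum. For $t\in[-b,b]$, the derivative $-(k^2-t^2)^{-1/2}$ of $\arccos(t/k)$ has negative real part. Since $b_1>-b_2$, this gives $\operatorname{Re}A_1<\pi-\operatorname{Re}A_2$.

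For part 3, if $A_1+A_2=\psi\in(0,\pi)$, the addition formulas give
$$k^2=\frac{(b_1+b_2)^2}{4\cos^2(\psi/2)}+\frac{(b_1-b_2)^2}{4\sin^2(\psi/2)}.$$
So $s$ is real, and $\psi=\beta-2n\xi$ gives $s=-\lambda_n$. For real $k>b$ we have $\frac{d}{dk}(A_1+A_2)=(\cot A_1+\cot A_2)/k>0$. The sum equals $\arccos(\min(b_1,b_2)/b)$ at $s=-\gamma_0$ and $\beta$ at $s=0$. ∎

## 3. Solving the boundary equation

We construct meromorphic functions satisfying
$$p_1g_1+p_2g_2=E,\qquad g_1(-\varphi)=g_1(\varphi),\qquad g_2(2\xi-\varphi)=g_2(\varphi). \tag{6}$$

In Sections 3 and 4, $\xi,\mu,x$ are fixed, while $k,\delta,\epsilon,A_1,A_2$ are independent complex parameters and $\beta=\delta+\epsilon-\xi$. **In these two sections, inequalities between parameters or angles, and growth exponents, are read after replacing each by its real part.** The parameters range over the convex open set $\mathcal D$ defined by
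$$k>0,\quad 0<\delta,\epsilon,\beta<\pi,\quad |A_1|+|A_2|<\pi,\quad A_1>-\min(\delta,\pi-\delta),\quad A_2>-\min(\epsilon,\pi-\epsilon).$$
By Lemma 1, $\mathcal D$ contains the values (1). "By symmetry" means exchanging the faces: $\varphi\leftrightarrow\xi-\varphi$ and $(\delta,A_1)\leftrightarrow(\epsilon,A_2)$.

### The mating coefficient

Put $\omega(\varphi)=\cos(\pi\varphi/\xi)$ and
$$N(\varphi)=\prod_\pm D(\delta+\xi\pm A_1,\varphi-\xi)\,D(\epsilon+\xi\pm A_2,\varphi),\qquad M=EN.$$
Since $p_1=-2k\sin\frac{a-\varphi}2\sin\frac{a'-\varphi}2$, (3) gives
$$p_1N=-\tfrac k2\,D(a,\varphi)D(a',\varphi)D(2\xi-c,\varphi)D(2\xi-c',\varphi). \tag{7}$$
Thus $p_1N$ is even. By symmetry, $p_2N$ is invariant under $\varphi\mapsto2\xi-\varphi$. By (4), at the ends of vertical strips,
$$|p_iN|\asymp|\omega|^{2-\beta/\pi},\qquad |N|\asymp|\omega|^{2-(\beta+\xi)/\pi}.$$

All factors of $N$ are holomorphic in the strip $\Sigma=\{-l<\varphi<r\}$, where
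$$l=\min(2\pi-\delta-|A_1|,\ 2\pi+\xi-\epsilon-|A_2|),\qquad r=\min(2\pi+2\xi-\delta-|A_1|,\ 2\pi+\xi-\epsilon-|A_2|).$$
We have $l>0$, $r>\xi$ and $l\le r\le l+2\xi$.

Also $a\in\Sigma$. Indeed, the definition of $\mathcal D$ gives
$$2\delta-A_1+|A_1|<2\pi,\quad \beta-A_1+|A_2|<2\pi,\quad A_1+|A_1|<2\pi,\quad A_1+|A_2|+\epsilon<2\pi.$$
The first two inequalities imply $a<r$, and the last two imply $a>-l$. By symmetry, $c\in\Sigma$.

### An additive splitting

Write $x=|x|w_\chi$ with $\chi\in[0,\xi]$. Choose $\vartheta\in(0,\xi)$ with $|\vartheta-\chi|+|\arg k|<\pi/2$. Then $E$ is bounded in a strip around the line $\operatorname{Re}\varphi=\vartheta$. If $k$ is real or $x=0$, we may take $\vartheta=\xi/2$. Integrating upwards along this line, set
$$I(\zeta)=\frac{(\zeta-1)^2}{2\pi i}\int\frac{M(\varphi)\,d\omega(\varphi)}{(\omega(\varphi)-1)^2(\omega(\varphi)-\zeta)}.$$

The image of the line under $\omega$ is a hyperbola branch, or a line, separating $1$ from $-1$. Fix $\nu$ with $\beta/\pi<\nu<\min(1,(\beta+\xi)/\pi)$. The density $M/(\omega-1)^2$ is holomorphic and $O(|\omega|^{-\nu})$ in sectors around the ends of this curve. Moving the contour away from $\zeta$ gives $I(\zeta)=O(|\zeta|^{2-\nu})$, uniformly up to the curve.

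Define $C_1=I\circ\omega$ for $|\operatorname{Re}\varphi|<\vartheta$, and $C_2=-I\circ\omega$ for $|\operatorname{Re}\varphi-\xi|<\xi-\vartheta$. The Plemelj formula gives
$$C_1+C_2=M,\qquad C_1(-\varphi)=C_1(\varphi),\qquad C_2(2\xi-\varphi)=C_2(\varphi).$$
These identities continue $C_1,C_2$ meromorphically to $\mathbb C$. The function $C_1$ is holomorphic for $-r<\varphi<r$, and $C_2$ for $-l<\varphi<l+2\xi$. Both are independent of $\vartheta$, holomorphic in the parameters, and even in each $A_i$.

Two successive reflections give
$$C_1(\varphi+2\xi)-C_1(\varphi)=M(\varphi+2\xi)-M(-\varphi). \tag{8}$$
If $\varphi$ and $\varphi+2\xi$ lie between $-r$ and $r$, both arguments of $M$ lie in $\Sigma$.

Now define
$$T=C_1(a)+C_2(c),\qquad Q=\frac{T}{\omega(c)-\omega(a)},\qquad \ell(\zeta)=Q\,(\zeta-\omega(a))-C_1(a),$$
$$H_1=C_1+\ell\circ\omega,\qquad H_2=C_2-\ell\circ\omega,\qquad g_i=\frac{H_i}{p_iN}.$$
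Then (6) holds, and $H_1(a)=H_2(c)=0$.

**Lemma 2.** $Q$ is holomorphic on $\mathcal D$, except for at most simple poles along the hypersurfaces $\mathcal H_n=\{a-c=2n\xi\}$, $n\ge0$. On $\mathcal H_n$,
$$T=\sum_{j=0}^nM(c+2j\xi)-\sum_{j=0}^{n-1}M(-c-2j\xi). \tag{9}$$

*Proof.* The denominator of $Q$ is $2\sin\frac{\pi(a+c)}{2\xi}\sin\frac{\pi(a-c)}{2\xi}$.

Within $\Sigma$, $N$ vanishes at $a+2j\xi$ for $j\ge1$, and at $-a-2j\xi$ for $j\ge0$. By (8), $C_1(a+2j\xi)=C_1(a)$ whenever $j\ge0$ and $a+2j\xi<r$. If $c$ is one of these zeros of $N$, it follows that $T=C_1(c)+C_2(c)=M(c)=0$. By symmetry, $T=0$ also when $a=2\xi-c+2j\xi$ with $j\ge0$.

Thus $T$ vanishes when $a+c\in2\xi\mathbb Z$, and when $a-c=2n\xi$ with $n<0$. This cancels every zero of the denominator except the $\mathcal H_n$.

Finally, $T=C_1(a)-C_1(c)+M(c)$, and summing (8) gives (9). ∎

Formula (9) is the closed Dieker–Moriarty chain.

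**Lemma 3.** In $|\operatorname{Re}\varphi|<\pi$, apart from the poles of $Q$, the function $g_1$ can have poles only at
$$\pm(A_1+\delta+2j\xi),\qquad\pm(A_2+\epsilon+\xi+2j\xi),\qquad j\ge0. \tag{10}$$
There is $\nu'\in(0,1)$ such that, for each $L>0$,
$$|g_1(\varphi)|\le C(1+|Q|)\,|\cos\varphi|^{-\nu'}$$
whenever $|\operatorname{Re}\varphi|<\pi$, $\operatorname{Re}(k\cos\varphi)\ge-L$ and $|\operatorname{Im}\varphi|$ is large. The bound is locally uniform on $\mathcal D$. The symmetric statements hold for $g_2$.

*Proof. Poles.* Off the $\mathcal H_n$, $g_1$ is holomorphic for large $|\operatorname{Im}\varphi|$. So no other polar hypersurface is independent of $\varphi$, and it suffices to treat generic parameters.

By (7), the zeros of $p_1N$ in $|\operatorname{Re}\varphi|<\min(r,\pi)$ are then simple. They lie at $\pm(t+2j\xi)$ with $t\in\{a,a',2\xi-c,2\xi-c'\}$. The proof of Lemma 2 shows that $H_1(a+2j\xi)=0$. By symmetry, $H_2$ vanishes at $2\xi-c+2j\xi$. So does $N$, and hence so does $H_1=M-H_2$. Only the points (10) remain.

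For $r\le\varphi<\pi$, use $g_1=(E-p_2g_2)/p_1$. The only possible zero of $p_1$ there is $a'$. Any other pole is a pole of $g_2$, and its distance from the symmetry axis of $g_2$ is smaller by $\xi$. Induct on this distance, for $g_1$ and $g_2$ together. The list symmetric to (10) is
$$\xi\pm(A_2+\epsilon+2j\xi),\qquad \xi\pm(A_1+\delta+\xi+2j\xi),$$
and its members to the right of $\xi$ belong to (10).

*Growth.* Assume $\operatorname{Re}\varphi\ge0$. The continuation expresses $C_1(\varphi)$ as $I(\omega(\varphi))$ plus boundedly many terms $\pm M(\varphi')$. Here $\varphi'=\varphi-2j\xi$ lies to the right of the line, or $\varphi'=2(j+1)\xi-\varphi$ lies to its left.

Each such term has $|E(\varphi')|=e^{\mu\cdot x-|x|q(t)}$ for some $t\in[-|\vartheta-\chi|,\operatorname{Re}\varphi]$, where
$$q(t)=\operatorname{Re}\big(k\cos(t+i\operatorname{Im}\varphi)\big).$$
This sinusoid is positive on $[-|\vartheta-\chi|,0]$ and is at least $-L$ at $\operatorname{Re}\varphi$. For large $|\operatorname{Im}\varphi|$ it is below $-L$ at $\pi$. Hence $q\ge-L$ on $[-|\vartheta-\chi|,\operatorname{Re}\varphi]$, so $E(\varphi')$ is bounded.

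Thus $H_1=O((1+|Q|)|\omega|^{2-\nu})$. Divide by $p_1N$ and use $\nu>\beta/\pi$. ∎

## 4. Starting from the vertex

For $x=0$ the singular part of $Q$ can be evaluated. This will show that none of the predicted singularities cancels.

**Lemma 4.** For $x=0$,
$$Q=KW\cot\frac{\pi(A_1+A_2-\beta)}{2\xi}+U,$$
where
$$K=c'_\xi\,S(2\delta)S(2\epsilon)S(2\pi-2\beta)\neq0,\qquad W=\prod_{\pm,\pm}\frac1{S(2\pi-\beta\pm A_1\pm A_2)}.$$
The meromorphic function $U$ is holomorphic near $\mathcal H_n$ whenever $0\le2n\xi<\pi$. It is unchanged by $A_i\mapsto-A_i$ whenever both points lie in $\mathcal D$. Moreover $W\ne0$ at real parameters with $A_i\ge0$ and $A_1+A_2\le\beta$.

*Proof.* The assertions about $K$ and $W$ follow from the zeros and poles of $S$.

Take $\vartheta=\xi/2$ and let $\mathcal D'=\mathcal D\cap\{\beta>\pi-\xi\}$. On $\mathcal D'$ the integral
$$J=\frac1{2\pi i}\int\frac{N\,d\omega}{(\omega-1)^2}$$
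converges, is holomorphic, and is even in each $A_i$. Also $I(\zeta)/\zeta\to-J$ as $\zeta\to+\infty$.

Suppose in addition that $-\xi/2<a<0$ and $\xi/2<c<\xi$. This is a nonempty open condition: take $\delta=\epsilon=\pi/2+\eta$, $a=-\eta$ and $c=\xi/2+\eta$, with $\eta>0$ small. The function
$$\frac{I(\zeta)+\ell(\zeta)}{(\zeta-\omega(a))(\zeta-\omega(c))}$$
is then holomorphic off the contour and vanishes at infinity. It is therefore the Cauchy integral of its jump, which is $\widetilde N=N/((\omega-\omega(a))(\omega-\omega(c)))$. Multiplying by $\zeta$ and letting $\zeta\to+\infty$ gives
$$Q-J=-\frac1{2\pi i}\int\widetilde N\,d\omega .$$
Since $N(-a)=0$, we may move the line to $\operatorname{Re}\varphi=0$.

There $p_1\widetilde N$ is even and $\omega'$ is odd. So we may replace $1/p_1$ by its odd part,
$$\frac{-\sin\delta\,\sin\varphi}{k(\cos\varphi-\cos a)(\cos\varphi-\cos a')}.$$
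By (3),
$$D(t+2\pi,\varphi)=\frac{D(t,\varphi)}{2(\omega(\varphi)-\omega(t))},\qquad D(t+2\xi,\varphi)=\frac{D(t,\varphi)}{2(\cos\varphi-\cos t)},$$
and $D(t,\varphi)=1/D(2\pi+2\xi-t,\varphi)$. Combined with (7), these show that $Q-J$ is a nonzero constant times $\sin\delta$ times the integral (5), with
$$(\alpha_1,\dots,\alpha_4)=(-a,\ 2\pi-a',\ c,\ 2\pi+c').$$
These parameters are positive, and their sum is $4\pi-2\beta<2\pi+2\xi$. Hence $Q-J$ is a nonzero constant times
$$\frac{\sin\delta\;S(4\pi-2\beta)\,/\,[S(2\pi-2\delta)\,S(2\pi+2\xi-2\epsilon)]}{S(A_1+A_2-\beta)\,S(2\pi-\beta+A_1-A_2)\,S(2\pi-\beta-A_1+A_2)\,S(4\pi-\beta-A_1-A_2)}.$$
Put $X=\pi(A_1+A_2-\beta)/2\xi$ and $Y=\pi(\pi-\beta)/\xi$. By (3), this becomes
$$Q-J=KW\,\frac{\sin(Y-X)}{\sin X\sin Y}=KW(\cot X-\cot Y).$$

By continuation, $U=J-KW\cot Y$ on all of $\mathcal D'$. There it is holomorphic, because $0<Y<\pi$, and it is even in each $A_i$.

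If $2n\xi<\pi$, the connected hypersurface $\mathcal H_n$ meets $\mathcal D'$: take $\beta$ near $\pi$ and $A_1=A_2$. So $U$ has no pole along it. The set on which evenness is asserted is convex and meets $\mathcal D'$, so evenness also continues. ∎

## 5. The resolvent and its continuation

Return to the parameters (1). Define
$$\Psi_1(\mu\cdot w_0-k\cos\varphi)=g_1(\varphi)\quad(|\operatorname{Re}\varphi|<\pi),$$
$$\Psi_2(\mu\cdot w_\xi-k\cos(\varphi-\xi))=g_2(\varphi)\quad(|\operatorname{Re}\varphi-\xi|<\pi).$$
These functions are meromorphic off the cuts $\mu\cdot w_0+k[1,\infty)$ and $\mu\cdot w_\xi+k[1,\infty)$. By Lemma 1, both cuts lie in $\operatorname{Re}z>0$.

With $\Lambda(\theta)=\frac12\theta\cdot\theta-\mu\cdot\theta$, put
$$\Phi(\theta,s)=\frac{e^{\theta\cdot x}+(v_1\cdot\theta)\Psi_1(\theta\cdot w_0)+(v_2\cdot\theta)\Psi_2(\theta\cdot w_\xi)}{s-\Lambda(\theta)},\qquad R_s=\int_0^\infty e^{-st}P_t(x,\cdot)\,dt.$$

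**Lemma 5.** For large real $s$, $\int e^{\theta\cdot y}R_s(dy)=\Phi(\theta,s)$ whenever $\operatorname{Re}\theta\cdot y\le0$ on $\Omega$.

*Proof.* Let $\psi_i(z)=\mathbb E_x\int_0^\infty e^{-st+z|Z_t|}\,dL_i(t)$. By (2), this is bounded for $\operatorname{Re}z\le0$ and holomorphic in the interior. Itô's formula gives
$$(s-\Lambda(\theta))\int e^{\theta\cdot y}R_s(dy)=e^{\theta\cdot x}+(v_1\cdot\theta)\psi_1(\theta\cdot w_0)+(v_2\cdot\theta)\psi_2(\theta\cdot w_\xi). \tag{11}$$
We must show that $\psi_i=\Psi_i$.

Choose $h<\pi/2$ larger than $\xi/2$, $|\delta-\pi/2|$ and $|\epsilon-\pi/2|$. For large $s$, the functions
$$g_1^0=\psi_1(\mu\cdot w_0-k\cos\varphi),\qquad g_2^0=\psi_2(\mu\cdot w_\xi-k\cos(\varphi-\xi))$$
are bounded and holomorphic in $|\operatorname{Re}\varphi|<h$ and $|\operatorname{Re}\varphi-\xi|<h$ respectively. Since $A_i\to\pi/2$, the first strip contains $a$ and the second contains $c$.

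Put $H_i^0=p_iNg_i^0$. Taking $\theta=\mu-kw_\varphi$ in (11) gives $H_1^0+H_2^0=M$ near $\operatorname{Re}\varphi=\xi/2$. Hence $H_1^0-C_1$ and $C_2-H_2^0$ glue to an entire function of $\omega$. This function is $O(|\omega|^{2-\beta/\pi})$, so it is affine.

Since $N$ is holomorphic at $a$ and $c$, we have $H_1^0(a)=H_2^0(c)=0$. So the affine function is $\ell$, provided $\omega(a)\neq\omega(c)$.

If $b_1\ne b_2$, both $a+c$ and $a-c$ are strictly monotone in $s$. The proviso then fails only for isolated $s$, which are covered by continuity. If $b_1=b_2$, perturb $\mu$ and pass to the limit. The $\psi_i$ are continuous in $\mu$ by Girsanov's theorem and (2), and $Q$ is continuous by Lemma 2. ∎

We also need to go around the point $s=-\gamma_0$. By symmetry, suppose $b=b_1$. For $\tau$ in a small punctured disc about $0$, put
$$A_1=\tau,\qquad k=b/\cos\tau,\qquad s=\tfrac12(k^2-|\mu|^2).$$
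Put $A_2=\arccos(b_2/k)$ if $b_2<b_1$, and $A_2=\tau$ if $b_2=b_1$. These parameters lie in $\mathcal D$ and agree with (1) for $\tau>0$. We call this set the *threshold disc*.

**Lemma 6.** Let $0<\gamma\le\gamma_0$, and let $u\cdot y\le 0$ on $\Omega$. Suppose that, for $\operatorname{Re}s>-\gamma$, the possible poles of $\Psi_1$ given by Lemma 3 satisfy $\operatorname{Re}z>u\cdot w_0$, and those of $\Psi_2$ satisfy $\operatorname{Re}z>u\cdot w_\xi$.

Then $R_s$ continues meromorphically in $\mathcal M_u$ to $\operatorname{Re}s>-\gamma$, with at most simple poles at the points $-\lambda_n$. The continuation has a density, and its transform is $\Phi$.

For $u=u_0$ this holds with $\gamma=\gamma_0$, and the continuation extends to the threshold disc.

*Proof.* Multiply $\Phi$ by $\prod_n(s+\lambda_n)$. By Lemmas 1 and 2, this removes the poles of $Q$. Work locally in $s$, with $\operatorname{Re}\theta$ near $u$. The numerator of $\Phi$ is then holomorphic.

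We check that it vanishes where $\Lambda(\theta)=s$. At such a point, $\theta=\mu-kw_\varphi$ with $\operatorname{Re}\varphi\in(\xi-\pi,\xi+\pi]$. Suppose that $t=\operatorname{Re}\varphi-\pi\in[0,\xi]$. Then
$$\operatorname{Re}\theta\cdot w_t=\mu\cdot w_t+\operatorname{Re}k\,\cosh(\operatorname{Im}\varphi).$$
By Lemma 1 this is bounded below by a positive constant, which is impossible for $\operatorname{Re}\theta$ near $u$. So $\operatorname{Re}\varphi\in(\xi-\pi,\pi)$, and the numerator is $E-p_1g_1-p_2g_2=0$.

The quotient is therefore holomorphic. By Lemma 3, with $y=\operatorname{Im}\theta$, it is bounded by
$$C(1+|y|)^{-1}\big[(1+|y\cdot w_0|)^{-\nu'}+(1+|y\cdot w_\xi|)^{-\nu'}\big]\in L^2(\mathbb R^2).$$
By the Paley–Wiener theorem for tubes, it is the Laplace transform of a function $r_s$ such that $e^{\theta\cdot y}r_s(y)\in L^2$ for all real $\theta$ near $u$. Cauchy–Schwarz gives $e^{u\cdot y}r_s(y)\in L^1$. The bounds are locally uniform, so the dependence on $s$ is holomorphic.

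Lemma 5 identifies $r_s$ with $\prod_n(s+\lambda_n)R_s$ for large $s$. By the identity theorem, $r_s$ is always supported in $\Omega$.

Finally, the poles (10) correspond to $z=\mu\cdot w_0-k\cos(A_i+t)$ with $0<t<\pi-\operatorname{Re}A_i$. Their real parts are
$$h_i(t)=\mu\cdot w_0-b_i\cos t+\operatorname{Re}\kappa_i\,\sin t\ \ge\ -|\mu|-b\ >\ -2|\mu|. \tag{12}$$
The same holds for $\Psi_2$, so $u_0$ satisfies the hypothesis. The strict inequalities used above persist on a small threshold disc, and the same proof applies there. ∎

## 6. From the resolvent to large times

**Lemma 7.** Suppose $R_s$ continues meromorphically in $\mathcal M_u$ to $\operatorname{Re}s>-\gamma_1$, with finitely many simple poles $-\lambda_n$ and residues $m_n$. Then for every $\gamma<\gamma_1$,
$$\Big\|P_t(x,\cdot)-\sum_ne^{-\lambda_nt}m_n\Big\|_u=O(e^{-\gamma t}).$$

*Proof. Step 1: continuity in time.* We show that
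$$\sup_x\|P_{1+h}(x,\cdot)-P_1(x,\cdot)\|_{TV}\to0\qquad(h\downarrow0). \tag{13}$$
Let $\tau_1$ be the first time at which $Z$ is at distance at least $2\eta$ from both boundary lines. Apply Itô's formula to a function $f$ of the distance from one line, with $f'(0)=0$ and $f''=1_{[0,2\eta]}$. Since $0\le f'\le2\eta$, (2) shows that the expected time within $2\eta$ of that line during $[0,\frac12]$ is $O(\eta)$. Hence $\mathbb P_x(\tau_1>\frac12)=O(\eta)$, uniformly in $x$.

Let $\tau_2$ be the further time needed to move a distance $\eta$. The pair consisting of $\tau_2$ and this displacement is independent of the past, and has a density not depending on $x$. By continuity of translation in $L^1$, it can be coupled with a copy having the same displacement and duration $\tau_2+h$, except with probability $o(1)$ as $h\downarrow0$.

Give both copies the same path before and after this passage. If the coupling succeeds and $\tau_1+\tau_2<1$, the second copy at time $1+h$ equals the first at time $1$. Letting $h\downarrow0$ and then $\eta\downarrow0$ proves (13).

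By (2), $P_t$ is bounded on $\mathcal M_u$, locally uniformly in $t$. By (2), (13) and Cauchy–Schwarz, $P_{1+h}\to P_1$ in operator norm on $\mathcal M_u$.

*Step 2: inversion.* We may assume that $\gamma$ exceeds every $\lambda_n$. Choose a smooth probability density $\rho$, supported just to the right of $1$, such that $G=P_1-\int\rho(t)P_t\,dt$ has norm at most $e^{-\gamma}/2$. With $m(t)=P_t(x,\cdot)$,
$$m(t+1)-m(t)G=\bar m(t):=\int\rho(t')\,m(t+t')\,dt'.$$
Put $\tilde\rho(s)=\int\rho(t)e^{st}dt$, which decays rapidly in vertical strips. Taking Laplace transforms shows that
$$(e^s-\tilde\rho(s))R_s-R_sG \tag{14}$$
is entire and bounded on vertical strips. Hence $R_s$ is bounded for $-\gamma\le\operatorname{Re}s\le1$ and large $|\operatorname{Im}s|$.

In the formula $\bar m(t)=\frac1{2\pi i}\int_{\operatorname{Re}s=1}e^{st}\tilde\rho(s)R_s\,ds$, we may therefore shift the line to $\operatorname{Re}s=-\gamma$. This gives
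$$\bar m(t)=\sum_ne^{-\lambda_nt}\tilde\rho(-\lambda_n)m_n+O(e^{-\gamma t}).$$
The residues of (14) vanish, so $d(t)=m(t)-\sum_ne^{-\lambda_nt}m_n$ satisfies $d(t+1)=d(t)G+O(e^{-\gamma t})$. Iterating proves the lemma. ∎

## 7. Proof of the theorem

### The upper bound in (c)

We verify the hypothesis of Lemma 6 for $u=0$ and $\gamma=\min(\sigma_1,\sigma_2)$. By symmetry, it suffices to treat $\Psi_1$. In the notation of (12), we need
$$h_1(\delta+2j\xi)>0,\qquad h_2(\epsilon+\xi+2j\xi)>0$$
whenever the argument of $h_i$ is less than $t_i=\pi-\operatorname{Re}A_i$.

Since $\operatorname{Re}\kappa_i>0$, the function $h_i$ strictly increases and then strictly decreases on $[0,\pi]$. Also $h_i(t_i)>0$, because that point lies on the cut. So if $h_i(t)\ge0$ for some $t\in[0,t_i)$, then $h_i>0$ on $(t,t_i]$. Direct calculation gives
$$h_1(\delta)=(|\mu|\sin\beta_1+\operatorname{Re}\kappa_1)\sin\delta>0,\qquad h_2(\epsilon-\xi)=(|\mu|\sin\beta_2+\operatorname{Re}\kappa_2)\sin(\epsilon-\xi).$$
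This settles the first family, and the second when $\epsilon\ge\xi$.

Suppose $\epsilon<\xi$. Then $-b<\mu\cdot w_0<b_2$. Consequently
$$\Theta(s)=\arccos(\mu\cdot w_0/k)-A_2$$
is strictly decreasing for real $s>-\gamma_0$. Since $\Theta(0)=\xi-\epsilon$, we have $\sigma_2>0$.

Assume that $\epsilon+\xi<t_2$ and $h_2(\epsilon+\xi)\le0$ at some $s$ with $\operatorname{Re}s>-\sigma_2$. Move $s$ vertically to the real axis. Along the way $\operatorname{Re}\kappa_2$ decreases, so $h_2(\epsilon+\xi)$ stays nonpositive. The inequality $\epsilon+\xi<t_2$ also persists, because $h_2(t_2)>0$. At the real endpoint, these two inequalities say that $\Theta(s)\ge\xi+\epsilon$. This contradicts the definition of $\sigma_2$.

Lemmas 6 and 7 now show that $P_t(x,\cdot)$ converges in total variation to the residue at $0$, at every rate below $\min(\gamma_*,\sigma_1,\sigma_2)$. The limit is an invariant probability measure, so it is $\Pi$.

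### Part (a) and the upper bound in (b)

We use the following observation twice.

> **(∗)** Suppose $(v_1\cdot\theta)\Xi_1(\theta\cdot w_0)+(v_2\cdot\theta)\Xi_2(\theta\cdot w_\xi)=0$ for $\operatorname{Re}\theta=u_0$, and $\Xi_2$ tends to $0$ at infinity. Then $\Xi_1=0$.

To see this, fix $\theta\cdot w_0$, divide by $\theta\cdot w_\xi$, and let the latter tend to infinity. Since $v_1$ is not parallel to $w_0$, the limit is a nonzero multiple of $\Xi_1$.

Apply Lemmas 6 and 7 with $u=u_0$. Let $q_n(x)$ be the residue of $Q$ at $s=-\lambda_n$. By Lemmas 1 and 4, $q_n(0)\ne0$. The residues of $g_1$ and $g_2$ are
$$q_n(x)\,\frac{\omega-\omega(a)}{p_1N}\qquad\text{and}\qquad-q_n(x)\,\frac{\omega-\omega(a)}{p_2N}.$$
So the residue of $R_s$ is $f_n(x)\Pi_n$, where $f_n=q_n/q_n(0)$ and $\Pi_n$ is the residue for $x=0$. By (∗), $\Pi_n\neq0$.

The function $f_n$ is proportional to $T/\sin(\pi(a+c)/2\xi)$, with $T$ given by (9). If this sine vanishes, the quotient is computed by differentiating (9) along $\mathcal H_n$, which produces affine coefficients.

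On $F_1$, the boundary errors of the terms of (9) at $\varphi$ and $-\varphi$ cancel, because $p_1N$ is even. The unpaired term is at $a$, where $p_1=0$. On $F_2$, the terms at $\varphi$ and $2\xi-\varphi$ cancel, and the unpaired term is at $c$, where $p_2=0$. Thus, throughout $\mathcal H_n$, the function $e^{-\mu\cdot x}T$ is annihilated by $\Delta-k^2$, and on $F_i$ by $v_i\cdot\nabla+k\cos A_i$. These equations pass to the quotient by continuity, and give the stated equations for $f_n$.

This proves (a), and with it the upper bound in (b).

### Equality in (b)

In $\Omega^\circ$, the resolvent satisfies
$$(s-\tfrac12\Delta-\mu\cdot\nabla)R_s=\delta_x$$
in the sense of distributions, and this identity survives continuation. Residues, and differences of two branches, solve the homogeneous elliptic equation. Their densities are therefore real-analytic in $\Omega^\circ$. If one of them vanishes on $O$, it is zero.

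Suppose the inequality in (b) is strict at $x$. Then the restriction of $R_s-\Pi/s$ to $O$ is holomorphic in a half-plane containing $-\gamma_*$.

*Case $\gamma_*=\lambda_1$.* The residue $f_1(x)\Pi_1$ vanishes on $O$, so $f_1(x)=0$. Since $f_1$ is real-analytic and $f_1(0)=1$, this confines $x$ to a null set not containing $0$.

*Case $\gamma_*=\gamma_0$.* On the threshold disc, $s$ is an even function of $\tau$. So the continuations of $R_s$ at $\tau$ and at $-\tau$ agree on $O$, and hence everywhere. By (∗), the two functions $\Psi_1$ agree. Since $k$, $p_1N$ and $C_1$ are even in $\tau$, we obtain
$$Q(\tau;x)=Q(-\tau;x). \tag{15}$$

Fix a small real $\tau>0$. For $x=0$, (15) contradicts Lemma 4. Indeed, $U$ and $KW\neq0$ are even in $\tau$, whereas $A_1+A_2$ changes by $2\tau$ or $4\tau$, so the cotangent changes.

The difference of the two sides of (15) is continuous in $x\in\Omega$, by dominated convergence in $I$. It is real-analytic in $\Omega^\circ$, because there $E$ decays doubly exponentially on the contour, also for nearby complex $x$. (At a removable singularity of $Q$, apply Cauchy's formula in the parameters.) So (15) holds only on a null set not containing $0$.

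### Equality in (c)

The total variation distance dominates the quantity in (b). By symmetry, it remains to show that if $\sigma_2<\gamma_*$, then convergence in total variation at a rate $\gamma\in(\sigma_2,\gamma_*)$ is impossible. Here $\epsilon<\xi$.

Such convergence would make $\Phi(\theta,s)$ holomorphic for
$$\operatorname{Re}\theta\cdot w_0<0,\qquad \operatorname{Re}\theta\cdot w_\xi<0,\qquad \operatorname{Re}s>-\gamma,\qquad s\ne0.$$
Since $\theta\cdot w_0$ and $\theta\cdot w_\xi$ are independent coordinates, $\Psi_1$ could then have no pole with $\operatorname{Re}z<0$. We exhibit such a pole.

Let $V(s)=E(c')-p_1(c')g_1(c')$, and note that $|\operatorname{Re}c'|<\pi$. The vector $\theta'=\mu-kw_{c'}$ equals $(|\mu|\sin\beta_2+\kappa_2)\,w_{\xi-\epsilon+\pi/2}$. For real $s$ it satisfies $\theta'\cdot w_0<0$ and $v_1\cdot\theta'>0$. For large $s$, the proof of Lemma 5 gives
$$V(s)=e^{\theta'\cdot x}+(v_1\cdot\theta')\,\psi_1(\theta'\cdot w_0)>0.$$
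By continuation, $g_1$ is regular at $c'$ and $V(s)\ne0$ for all $s$ in $\operatorname{Re}s>-\gamma_0$ outside a discrete set.

Choose such a real $s\in(-\gamma,-\sigma_2)$. Then $g_2=(E-p_1g_1)/p_2$ has a pole at $c'$, and hence at
$$\varphi_*=2\xi-c'=A_2+\epsilon+\xi.$$
Since $\Theta(s)>\xi+\epsilon$, we have $\varphi_*<\arccos(\mu\cdot w_0/k)<\pi$. In particular,
$$p_2(\varphi_*)=-2k\sin\epsilon\,\sin(A_2+\epsilon)\ne0.$$
By (6), $g_1$ has a pole at $\varphi_*$. So $\Psi_1$ has a pole at $\mu\cdot w_0-k\cos\varphi_*<0$, which is the required contradiction. ∎
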